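\documentclass[conference]{IEEEtran}
\usepackage{amssymb,amsmath}
\newtheorem{Theo}{Theorem}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{A Short Proof of the Kang--Ulukus Sum Rate Bound for
Multiple Access Channels with Correlated Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
No computable criterion is known for the transmission of general
correlated sources over a multiple access channel. Kang and Ulukus
found a single-letter necessary condition, in which the spectrum of
the sources constrains the spectrum of the channel inputs. Existing
proofs determine the correlation of the source blocks and then carry
it through the encoders by a data processing inequality. In this
paper, we prove the full result without either step. We rewrite the
spectral constraint as Jensen's inequality for one quadratic function
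of two variables. In this form, the constraint passes from the sources
to the channel inputs by averaging out one source letter at a time.
\end{abstract}

\section{Introduction}\label{intro}
Two transmitters observe the components $U^n$ and $V^n$ of $n$
independent identically distributed (i.i.d.) pairs with distribution
$p(u,v)$. Each encodes its own block, possibly at random, into $n$
inputs of a memoryless channel $p(y|x_1,x_2)$. All alphabets are
finite, and the joint distribution is
\begin{equation}\label{joint}
p(x_1^n|u^n)\,p(x_2^n|v^n)\prod_{i=1}^n p(u_i,v_i)\,p(y_i|x_{1i},x_{2i}).
\end{equation}
The receiver estimates $(U^n,V^n)$ from $Y^n$. Transmission is
reliable if, along some sequence of codes with $n\to\infty$, the error
probability $\epsilon_n$ tends to $0$. For which sources and channels
can this happen?

Cover, El Gamal and Salehi \cite{CES} gave a single-letter sufficient
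condition, which Dueck \cite{Dueck} showed is not necessary. They also
gave an $n$-letter characterization. The obstacle to a single-letter
converse is that the inputs in each channel use are restricted by the
Markov chain
\begin{equation}\label{chain}
X_1\rightarrow U^n\rightarrow V^n\rightarrow X_2,
\end{equation}
where $n$ is unbounded. Kang and Ulukus \cite{KU05}, \cite{KU11}
relaxed (\ref{chain}) to a constraint on the singular values of the
normalized input distribution. Their main theorem
\cite[Thm.~4]{KU05} says that reliable transmission requires
$H(U,V)\le I(X_1,X_2;Y)$ for some inputs obeying this constraint.

Their proof combines the singular value decomposition of a Kronecker
power with a data processing inequality for singular values. The
shortest alternative we know first identifies the second singular
value with maximal correlation, following Witsenhausen \cite{Wit}. It
then uses three properties of maximal correlation, as Kamath and
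Anantharam do in \cite[Obs.~1]{KA}: tensorization, data processing and
lower semicontinuity. The substance lies in tensorization
\cite[Thm.~1]{Wit}. This is proved either by the Kronecker power
again, or by a direct argument that uses the Cauchy--Schwarz
inequality twice and the law of total variance; see \cite{EG}, where
the latter is attributed to Kumar. Beigi and Gohari \cite{BG} derive
it from a family of inequalities that are linear in variances.

Jensen-type inequalities for functions of two variables have been
useful in a different subject, noise stability \cite{MN},
\cite{Ledoux}. De, Mossel and Neeman \cite[Sec.~3]{DMN}, in analogy
with Bobkov \cite{Bob}, prove such an inequality by induction on the
number of letters. They work with a Gaussian quadrant probability, and
obtain the inequality up to an error term.

In this paper, we borrow their induction and apply it to a quadratic
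function for which Jensen's inequality is \emph{equivalent} to the
constraint of Kang and Ulukus. The induction runs directly on
(\ref{chain}). Its step applies the same inequality twice and makes no
other estimate, and it replaces tensorization and data processing
together. Our contribution is this choice of function and the
resulting proof. We assume only elementary linear algebra, Fano's
inequality and the basic properties of mutual information \cite{CT}.

\section{Some Preliminaries}
For a pair $(A,B)$ with distribution $p(a,b)$, we use the matrix
\begin{equation}
\tilde P_{AB}(a,b)\triangleq\frac{p(a,b)}{\sqrt{p(a)p(b)}}
\end{equation}
of \cite{KU05}, indexed by the letters of positive probability. Its
singular values are $\lambda_1\ge\lambda_2\ge\cdots$, and the list is
continued by zeros. We write $p_A^{1/2}$ for the unit vector with
entries $\sqrt{p(a)}$. The symbol $\|\cdot\|$ denotes the Euclidean
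norm of a vector, or the largest singular value of a matrix. Thus,
$\|M\|$ is the maximum of $\mathbf{x}^TM\mathbf{y}$ over unit vectors
$\mathbf{x}$ and $\mathbf{y}$.

Throughout the paper,
\begin{equation}
\rho\triangleq\lambda_2(\tilde P_{UV}),\qquad
\phi(s,t)\triangleq\rho s^2+\rho t^2-2st.
\end{equation}
We call $(A,B)$ a \emph{Jensen pair} if
\begin{equation}\label{J}
\E\,\phi\big(f(A),g(B)\big)\ge\phi\big(\E f(A),\E g(B)\big)
\end{equation}
for all real functions $f$ and $g$. The function $\phi$ is not convex
when $\rho<1$, so (\ref{J}) restricts the dependence between $A$ and
$B$. The left side of (\ref{J}) minus the right side is
\begin{equation}\label{gap}
\rho\Var f(A)+\rho\Var g(B)-2\Cov\big(f(A),g(B)\big).
\end{equation}

\section{A Jensen Form of the Spectral Constraint}
The following theorem recasts the classical relation between
$\lambda_2$ and maximal correlation \cite{Wit}. We prove it in full.

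\begin{Theo}\label{iff}
$(A,B)$ is a Jensen pair if and only if
$\lambda_2(\tilde P_{AB})\le\rho$. In particular, $(U,V)$ is a Jensen
pair.
\end{Theo}
\begin{IEEEproof}
Write $\tilde P=\tilde P_{AB}$. Represent $f$ and $g$ by the vectors
$\mathbf{f}$ and $\mathbf{g}$ with entries $\sqrt{p(a)}f(a)$ and
$\sqrt{p(b)}g(b)$. Every pair of vectors arises in this way. We have
\[
\E f=\mathbf{f}^Tp_A^{1/2},\quad
\E f^2=\|\mathbf{f}\|^2,\quad
\E fg=\mathbf{f}^T\tilde P\mathbf{g},
\]
and similarly for $g$. Since $2fg\le f^2+g^2$, it follows that
$\|\tilde P\|\le1$. Also, $\tilde Pp_B^{1/2}=p_A^{1/2}$ and
$\tilde P^Tp_A^{1/2}=p_B^{1/2}$. Hence, in orthonormal bases that
begin with $p_A^{1/2}$ and $p_B^{1/2}$,
\[
\tilde P=\begin{bmatrix}1&0\\0&R\end{bmatrix},
\qquad \lambda_2(\tilde P)=\|R\|.
\]
(If $A$ or $B$ is constant, then $R$ is empty and $\|R\|=0$.)

By (\ref{gap}), it is enough to test (\ref{J}) on functions of mean
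zero, i.e., on vectors whose first coordinate in these bases is zero.
Thus, $(A,B)$ is a Jensen pair if and only if
\begin{equation}\label{R}
2\mathbf{x}^TR\mathbf{y}\le
\rho\big(\|\mathbf{x}\|^2+\|\mathbf{y}\|^2\big)
\quad\text{for all }\mathbf{x},\mathbf{y}.
\end{equation}
Taking unit vectors in (\ref{R}) gives $\|R\|\le\rho$. Conversely,
$\|R\|\le\rho$ gives
$2\mathbf{x}^TR\mathbf{y}\le2\rho\|\mathbf{x}\|\|\mathbf{y}\|$, which
implies (\ref{R}).
\end{IEEEproof}

\section{On Encoded i.i.d. Sequences}
We now show that the encoders can produce only Jensen pairs. The chain
(\ref{chain}) means that the joint distribution has the form
$p(u^n,v^n)p(x_1|u^n)p(x_2|v^n)$. We include the case $n=0$, where it
says that $X_1$ and $X_2$ are independent.

\begin{Theo}\label{ind}
If $X_1\rightarrow U^n\rightarrow V^n\rightarrow X_2$ for some
$n\ge0$, then $(X_1,X_2)$ is a Jensen pair.
\end{Theo}
\begin{IEEEproof}
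We use induction on $n$. For $n=0$, the covariance in (\ref{gap})
vanishes, so (\ref{J}) holds.

Let $n\ge1$, and fix $f$ and $g$. Given $(U_n,V_n)=(u,v)$, the first
$n-1$ source pairs keep their distribution, and $X_1$ and $X_2$ are
drawn from $p(x_1|u^{n-1},u)$ and $p(x_2|v^{n-1},v)$. This is a chain
of the form (\ref{chain}) with $n-1$ letters. The first kernel does
not involve $v$, so the conditional mean of $f(X_1)$ is a function
$F(u)$ of $u$ alone. Likewise, that of $g(X_2)$ is a function $G(v)$.
Therefore,
\begin{align}
\E\,\phi\big(f(X_1),g(X_2)\big)
&\ge\E\,\phi\big(F(U_n),G(V_n)\big)\nonumber\\
&\ge\phi\big(\E F(U_n),\E G(V_n)\big)\nonumber\\
&=\phi\big(\E f(X_1),\E g(X_2)\big).\label{step}
\end{align}
The first inequality is the induction hypothesis, applied given
$(U_n,V_n)$. The second holds because $(U,V)$ is a Jensen pair.
\end{IEEEproof}

\section{The Necessary Condition}
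Consider the set of input distributions $p(x_1,x_2)$ of Jensen pairs.
It contains the product distributions. It is closed, because for fixed
$f$ and $g$ both sides of (\ref{J}) are polynomials in the
probabilities. Hence, the continuous function $I(X_1,X_2;Y)$ attains a
maximum on this set, which we denote by $C$.

Take any code of length $n$. By (\ref{joint}), each input pair
$(X_{1i},X_{2i})$ satisfies (\ref{chain}). Theorem~\ref{ind} then
gives $I(X_{1i},X_{2i};Y_i)\le C$. Fano's inequality states that
\[
H(U^n,V^n|Y^n)\le n\delta_n,\qquad
\delta_n\triangleq\tfrac1n+\epsilon_n\log(|\mathcal U||\mathcal V|),
\]
with logarithms to the base $2$. Using this and (\ref{joint}), we
obtain the usual converse estimate
\begin{align}
nH(U,V)-n\delta_n
&\le I(U^n,V^n;Y^n)\nonumber\\
&\le I(X_1^n,X_2^n;Y^n)\nonumber\\
&=H(Y^n)-\sum_{i=1}^nH(Y_i|X_{1i},X_{2i})\nonumber\\
&\le\sum_{i=1}^nI(X_{1i},X_{2i};Y_i)\le nC.
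\end{align}
If transmission is reliable, then $\delta_n\to0$, and so
$H(U,V)\le C$. By Theorem~\ref{iff}, a Jensen pair that attains $C$
has $\lambda_i\le\lambda_2\le\rho$ for all $i\ge2$. This completes the
proof of the main theorem of \cite{KU05}, which reads as follows.

\begin{Theo}[Kang and Ulukus]\label{main}
Suppose that the i.i.d. sources $(U,V)$ admit reliable transmission
over the discrete memoryless multiple access channel $p(y|x_1,x_2)$.
Then there is an input pair $(X_1,X_2)$ such that
\begin{equation}
H(U,V)\le I(X_1,X_2;Y)
\end{equation}
and
\begin{equation}
\lambda_i(\tilde P_{X_1X_2})\le\lambda_2(\tilde P_{UV}),\quad
i=2,\dots,\mathrm{rank}(\tilde P_{X_1X_2}).
\end{equation}
\end{Theo}

\section{The Binary Examples}
The form (\ref{J}) also helps in evaluating the bound. The examples in
\cite{KU05} use the channel with $X_1,X_2,Y\in\{0,1\}$ and
$p(1|x_1,x_2)=(x_1+x_2)/2$. We show that, for this channel and every
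source,
\begin{equation}\label{closed}
C=\frac{1+\rho}{2}.
\end{equation}

Take a Jensen pair with $\E X_1=m+r$ and $\E X_2=m-r$, and let
$d=\Pr(X_1\ne X_2)$. Then $I(X_1,X_2;Y)=h(m)-d$, where $h$ is the
binary entropy. Since $\phi(s,t)=(s-t)^2-(1-\rho)(s^2+t^2)$, taking
$f$ and $g$ to be the identity in (\ref{J}) gives
\[
d\ge2(1-\rho)m(1-m)+2(1+\rho)r^2.
\]
Put $z=(1-2m)^2$. Pinsker's inequality \cite{CT} gives
$1-h(m)\ge z/(2\ln2)\ge z/2$. Hence,
\[
h(m)-d\le1-\frac z2-\frac{(1-\rho)(1-z)}2
=\frac{1+\rho-\rho z}2,
\]
which is at most $(1+\rho)/2$. Two uniform bits that differ with
probability $(1-\rho)/2$ have $\lambda_2=\rho$ and attain this value.
This proves (\ref{closed}).

For a binary source with non-constant components, $\lambda_1=1$ gives
$\rho=|\det\tilde P_{UV}|$. For the three sources of \cite{KU05}, we
obtain
\[
\begin{array}{c|ccc}
p(1,1),\,p(1,0),\,p(0,1),\,p(0,0)&H(U,V)&\rho&C\\
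\hline
1/3,\ 1/6,\ 1/6,\ 1/3&1.92&1/3&2/3\\
0,\ 0.1,\ 0.1,\ 0.8&0.92&1/9&5/9\\
0,\ 0.85,\ 0.1,\ 0.05&0.75&0.79&0.90
\end{array}
\]
in agreement with the values $2/3$, $0.56$ and $0.9$ reported there.
The bound rules out the first two sources and does not decide the
third.

\section{Conclusion}
In this paper, we gave a short proof of the sum rate bound of Kang and
Ulukus. Their spectral constraint is Jensen's inequality for
$\rho s^2+\rho t^2-2st$. Once it is written this way, the block length
and the randomized encoders are both handled by the single step
(\ref{step}), and no measure of correlation between $U^n$ and $V^n$
has to be computed.

\end{document}
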